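\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vac}{|0\rangle}
\newcommand{\MSV}{\Omega^{\on{ch}}_{X}}
\newcommand{\MSVg}{\Omega^{\on{ch},g}_{X}}
\newcommand{\MSVh}{\Omega^{\on{ch},g'}_{X}}
\newcommand{\gr}{\on{gr}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}

\title{Twisted Sectors of the Chiral de Rham Complex as Special Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complex variety with an action of a finite group
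$G$. Frenkel and Szczesny proved that the chiral de Rham complex
$\MSV$ has a sheaf of $g$--twisted modules for every $g\in G$, and
that these sheaves compute the orbifold cohomology and the orbifold
elliptic genus of $[X/G]$. We give a short proof. The twisted sector
is the quotient $\mc R/s\mc R$, where $\mc R$ is a vertex subalgebra
of $\MSV[s^{\pm1/m}]$ generated by rescaled functions and vector
fields. The definition involves no coordinates, and the twisted
module axioms follow from the untwisted ones on dividing by a
monomial.
\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth
complex variety $X$ a sheaf of vertex superalgebras $\MSV$, the chiral
de Rham complex. It is quasi-isomorphic to the de Rham complex, and
for complete $X$ its graded Euler characteristic is the elliptic genus
\cite{BL1}.

Now let a finite group $G$ act on $X$. The main result of Frenkel and
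Szczesny \cite{FS} carries this picture over to the orbifold $[X/G]$.
For each $g\in G$ there is a sheaf $\MSVg$ of $g$--twisted
$\MSV$--modules, supported on the fixed locus $X^g$, compatible with
conjugation in $G$, and quasi-isomorphic to the de Rham complex of
$X^g$. Writing $C(g)$ for the centralizer of $g$ and summing over
conjugacy classes, one has
\[
 \bigoplus_{[g]}\mathbb H^*(X,\MSVg)^{C(g)}\cong
 H^*_{\on{orb}}([X/G],\C),
\]
the orbifold cohomology of Chen and Ruan \cite{CR}, while the
partition function of
\[
 \mathscr H=\bigoplus_{[g]}H^*(X,\MSVg)^{C(g)}
\]
is the orbifold elliptic genus of Borisov and Libgober \cite{BL2}.
Our purpose is to prove all of this more simply; the statements are
Theorems \ref{module}, \ref{conj}, \ref{qis}, \ref{cr} and \ref{ell}.

Most of the work in \cite{FS} lies in constructing $\MSVg$. A twisted
module over the formal disk is obtained from Li's twisted
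reconstruction theorem \cite{Li1} and completed. The invariant formal
vector fields are shown to act on it, the action is exponentiated, and
a transformation law is proved for the twisted vertex operators. The
sheaf then consists of the horizontal sections of an associated
bundle. An independent construction by A.~Vaintrob is mentioned in
\cite{FS,LS}; we have not seen it.

We replace these steps by one quotient. Let $m$ be the order of $g$
and let $s$ be a variable. Along $X^g$, consider the vertex subalgebra
$\mc R$ of $\MSV\otimes\C[s^{\pm1/m}]$ generated by
\[
 s^nf\quad(n>-1),\qquad s^n\psi_v\quad(n\ge0)
\]
and their differentials. Here the function $f$ and the vector field
$v$ have $g$--eigenvalue $e^{2\pi\ii n}$, and $\psi_v$ is the fermion
attached to $v$. Then
\[
 \MSVg=\mc R/s\mc R .
\]
Multiplying a vector by $s$ multiplies its vertex operator by $s+z$,
hence by $z$ on the quotient, and this alone makes the quotient a
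twisted module. No choices are made, so there is nothing to glue and
equivariance is automatic. The size of the quotient is found from the
canonical commutation relations, and the fermionic shift is the linear
term of a binomial series. Apart from standard facts about vertex
algebras and cohomology, we use only the description of the untwisted
sheaf in \cite{MSV}. We also check that our sheaf is the one defined
in \cite{FS}.

Several ingredients are borrowed. The twisted loop vertex algebra
comes from Borcherds \cite{B} and Dong, Li and Mason \cite{DLM}; see
\cite{MGP} for a recent use in descent theory. Modules on which
multiplication by $s$ becomes multiplication of fields by $z$ are Li's
modules of type zero \cite{Li3}, and the principle that a fiber of a
chiral algebra is a module over it is familiar from \cite{BD}. For a
linear action our rescaling is spectral flow (compare \cite{Li2}), and
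the commutative counterpart of $\MSVg$ is the twisted jet scheme
\cite{Sz}. What we add is the subalgebra $\mc R$, which performs this
rescaling intrinsically on any $X$, and the computation of its special
fiber. The final homotopy and Euler characteristic arguments are those
of \cite{MSV,BL1,FS}.

\section{Twisted Modules from Lattices}

\subsection{Conventions}

Let $V$ be a vertex superalgebra with vacuum $\vac$ and translation
operator $T$. We write $AB$ for $A_{(-1)}B$, and all brackets are
supercommutators. Let $g$ be an automorphism of $V$ with $g^m=1$. For
$p\in\frac1m\Z$, let $V^p$ be the eigenspace with eigenvalue
$e^{2\pi\ii p}$; we use this notation for any space on which $g$ acts.

A \emph{$g$--twisted module} is a superspace $M$ with an even linear
assignment of fields
\[
 Y^g(A,z)=\sum_{n\in p+\Z}A_{(n)}z^{-n-1},\qquad A\in V^p,
\]
such that $A_{(n)}$ kills any given vector for $n\gg0$,
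$Y^g(\vac,z)=\on{Id}$, and
\begin{multline}\label{jacobi}
 t^{-1}\delta\Big(\frac{z-w}{t}\Big)Y^g(A,z)Y^g(B,w)
 -(-1)^{|A||B|}t^{-1}\delta\Big(\frac{w-z}{-t}\Big)Y^g(B,w)Y^g(A,z)\\
 =z^{-1}\delta\Big(\frac{w+t}{z}\Big)\Big(\frac{w+t}{z}\Big)^{p}
 Y^g(Y(A,t)B,w).
\end{multline}
Here $\delta(z)=\sum_{k\in\Z}z^k$, and binomials are expanded in
nonnegative powers of the second summand. This is the usual Jacobi
form of the commutativity and associativity axioms used in \cite{FS}.
Its standard consequences (see \cite[\S2]{Li1}, \cite[\S3]{DLM}) are
\begin{gather}
 [A_{(p)},B_{(r)}]=\sum_{j\ge0}\binom pj(A_{(j)}B)_{(p+r-j)},\qquad
 Y^g(TA,z)=\partial_zY^g(A,z),\label{comm}\\
 Y^g(AB,z)=Y^g(A,z)Y^g(B,z)\quad\text{if $Y(A,z)B$ has no pole.}
 \label{prod}
\end{gather}

\subsection{The special fiber of a lattice}

The ring $\C[s^{\pm1/m}]$ with the derivation $\partial_s$ is a
commutative vertex algebra. Its tensor product with $V$ contains the
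subalgebra
\[
 \mc LV=\bigoplus_{p\in\frac1m\Z}s^pV^p,
\]
with translation operator $D=T+\partial_s$ and vertex operators
\begin{equation}\label{loop}
 Y(s^pA,z)\,s^rB=(s+z)^ps^r\,Y(A,z)B .
\end{equation}
In particular, $(s^pA)(s^rB)=s^{p+r}AB$ when $Y(A,z)B$ has no pole.

\begin{definition}
A \emph{lattice} is a vertex subalgebra $R\subset\mc LV$ such that
$sR\subset R$ and $R[s^{-1}]=\mc LV$.
\end{definition}

\begin{proposition}\label{fiber}
Let $R$ be a lattice. Then $M=R/sR$ is a $g$--twisted $V$--module. If
$s^pA\in R$, then $z^pY^g(A,z)$ is the field induced on $M$ by
$Y(s^pA,z)$.
\end{proposition}

\begin{proof}
By \eqref{loop}, vertex operators commute with multiplication by $s$.
So each $u\in R$ induces a field $Y_M(u,z)$ on $M$, and these fields
inherit the untwisted Jacobi identity. Since $Y(su,z)=(s+z)Y(u,z)$, we
have
\[
 Y_M(su,z)=z\,Y_M(u,z).
\]
Extend $Y_M$ to $R[s^{-1}]=\mc LV$ by this rule, and put
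$Y^g(A,z)=z^{-p}Y_M(s^pA,z)$ for $A\in V^p$. This is unchanged when an
integer is added to $p$, and it satisfies the vacuum and truncation
axioms. For $s^pA,s^rB\in R$, formula \eqref{loop} gives
\[
 Y_M\big(Y(s^pA,t)s^rB,w\big)=(w+t)^pw^r\,Y^g(Y(A,t)B,w).
\]
Hence the untwisted Jacobi identity for $s^pA$ and $s^rB$, divided by
$z^pw^r$, is \eqref{jacobi}.
\end{proof}

To compute $M$ we shall use a familiar property of Fock spaces.

\begin{lemma}\label{fock}
Let $\xi_j,\eta_j$ be operators on a superspace with
$[\xi_j,\xi_k]=0$ and $[\eta_j,\xi_k]=\pm\delta_{jk}$, and let $W$ be
a subspace killed by all $\eta_j$. Let $\C[\xi]$ be the free
supercommutative algebra on the $\xi_j$. Then
$\C[\xi]\otimes W\to\C[\xi]W$ is bijective, and the common kernel of
the $\eta_j$ on $\C[\xi]W$ is $W$.
\end{lemma}

\begin{proof}
The map intertwines $\pm\partial/\partial\xi_j$ with $\eta_j$. A
nonzero element of its kernel could be differentiated to a nonzero
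element of $1\otimes W$ in the kernel, which is absurd. A polynomial
killed by all partial derivatives is constant.
\end{proof}

\section{Review of the Chiral de Rham Complex}\label{review}

Let $X$ be a smooth complex variety of dimension $N$, with the Zariski
topology. We need the following facts from \cite[\S\S2--4]{MSV}.

\subsection{Generators}

The sheaf $\MSV$ is graded by nonnegative conformal weights and is
natural with respect to isomorphisms of varieties. It contains $\OO_X$
in weight $0$, with its usual product. Let $b^1,\dots,b^N$ be local
(\'etale) coordinates and $\partial_i=\partial/\partial b^i$. Then
$\MSV$ is locally generated by $\OO_X$, odd sections $\phi^i$ of
weight $0$, odd sections $\psi^i$ of weight $1$, and even sections
$a^i$ of weight $1$. Up to the order of the factors, the only singular
operator products among the generators are
\begin{equation}\label{ope}
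 a^i(z)f(w)\sim\frac{(\partial_if)(w)}{z-w},\qquad
 \psi^i(z)\phi^j(w)\sim\frac{\delta_{ij}}{z-w}\qquad(f\in\OO_X).
\end{equation}
The chain rule $Tf=\sum_i(\partial_if)\,Tb^i$ holds. For a vector
field $v=\sum v^i\partial_i$, the section $\psi_v=\sum v^i\psi^i$ is
independent of the coordinates \cite[(3.17d)]{MSV}.

\subsection{Charge and differential}

Put
\[
 J=\sum_i\phi^i\psi^i,\qquad Q=\sum_ia^i\phi^i,\qquad
 \sG=\sum_i\psi^i\,Tb^i .
\]
The conformal vector $L$, the section $\sG$, and the derivations
$J_0=J_{(0)}$ and $d=Q_{(0)}$ are independent of the coordinates. The
fermionic charge $J_0$ takes the values $0,0,1,-1$ on
$f,a^i,\phi^i,\psi^i$, and
\[
 d^2=0,\qquad df=\sum_i(\partial_if)\phi^i,\qquad d\psi^i=a^i,\qquad
 d\sG=L .
\]
The differential is written as $-Q_{(0)}$ in \cite{MSV,FS}; the two
signs give isomorphic complexes.

\section{Construction of the Twisted Sectors}

Let $G$ act on $X$, and on functions by $g\cdot f=f\circ g^{-1}$. Fix
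$g\in G$ of order $m$ and put $Z=X^g$. Let $\mc V$, $\OO$ and $\mc T$
be the restrictions to $Z$ of $\MSV$, $\OO_X$ and the tangent sheaf,
taken as sheaves of vector spaces, so that the stalks are unchanged.
The element $g$ acts on each stalk. We identify sheaves on $Z$ with
their direct images on $X$.

\begin{definition}\label{def}
Let $\mc R\subset\mc L\mc V$ be the smallest $d$--stable sheaf of
vertex subalgebras that contains
\[
 s^nf\quad(f\in\OO^n,\ n>-1)\qquad\text{and}\qquad
 s^n\psi_v\quad(v\in\mc T^n,\ n\ge0).
\]
The \emph{twisted sector} of $g$ is $\MSVg=\mc R/s\mc R$.
\end{definition}

Note that $s=s^1\cdot1\in\mc R$, so $s\mc R\subset\mc R$. For $g=1$ we
get $\mc R=\MSV[s]$ and $\Omega^{\on{ch},1}_X=\MSV$.

\subsection{Local generators}\label{local}

The locus $Z$ is smooth. Near any of its points, averaging gives
coordinates with
\[
 b^i\circ g=e^{2\pi\ii\lambda_i}b^i,\qquad 0\le\lambda_i<1,
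\]
and the ideal of $Z$ is generated by the $b^i$ with $\lambda_i>0$. As
in \cite{FS}, we call such coordinates \emph{special}. The locally
constant function $\iota=\sum_i\lambda_i$ on $Z$ is the
\emph{fermionic shift}. All computations in coordinates below take
place in a stalk.

We have $b^i,\phi^i\in\mc V^{-\lambda_i}$ and
$a^i,\psi^i\in\mc V^{\lambda_i}$. Thus $\mc R$ contains
\[
 \tilde b^i=s^{-\lambda_i}b^i,\quad
 \tilde\phi^i=d\tilde b^i=s^{-\lambda_i}\phi^i,\quad
 \tilde\psi^i=s^{\lambda_i}\psi^i,\quad
 \tilde a^i=d\tilde\psi^i=s^{\lambda_i}a^i .
\]

\begin{lemma}\label{gen}
As a vertex algebra, $\mc R$ is generated by $\tilde a^i$,
$\tilde\phi^i$, $\tilde\psi^i$ and the $s^nf$ with $n>-1$. It is a
lattice.
\end{lemma}

\begin{proof}
The formulas
\[
 d(s^nf)=\sum_i(s^{n+\lambda_i}\partial_if)\,\tilde\phi^i,\qquad
 s^n\psi_v=\sum_i(s^{n-\lambda_i}v^i)\,\tilde\psi^i
\]
show that the subalgebra generated by these elements is $d$--stable
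and contains $s^n\psi_v$ for $n\ge0$. So it is $\mc R$. Next, if
$s^pA,s^rB\in\mc R$, then the coefficients of
\[
 s^{p+r}Y(A,z)B=(1+z/s)^{-p}\,Y(s^pA,z)s^rB
\]
lie in $\mc R[s^{-1}]$. Hence the eigenvectors $A$ with
$s^pA\in\mc R$ for some $p$ are closed under all products
$A_{(k)}B$. They include generators of $\mc V$, so
$\mc R[s^{-1}]=\mc L\mc V$.
\end{proof}

By Proposition \ref{fiber}, $\mc V$ acts on $\MSVg$ by twisted vertex
operators $Y^g$. For $A$ of weight $\Delta$ we write
$Y^g(A,z)=\sum A_nz^{-n-\Delta}$, with $n\in\frac1m\Z$. The twisted
modes of $L,J,Q,\sG$ will carry a superscript $g$.

\subsection{Local structure of $\MSVg$}\label{structure}

The main point is that the quotient does not collapse.

\begin{lemma}\label{ground}
An invariant function $u\in\OO^0$ lies in $s\mc R$ if and only if
$u|_Z=0$. Thus $\OO^0\subset\mc R$ induces a canonical embedding
$\OO_Z\hookrightarrow\MSVg$.
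\end{lemma}

\begin{proof}
If $u|_Z=0$, write $u=\sum_{\lambda_i>0}b^iu_i$ with
$u_i\in\OO^{\lambda_i}$. Then
$s^{-1}u=\sum\tilde b^i(s^{\lambda_i-1}u_i)\in\mc R$.

Conversely, suppose that $s^{-1}u\in\mc R$. Let $\mc C$ be the
commutative vertex subalgebra generated by the $s^nf$ with $n>-1$. We
first show that $s^{-1}u\in\mc C$. The poles in \eqref{ope} are
simple, so by \eqref{loop} the only nonzero brackets among the modes
of the generators of $\mc R$ are
\[
 [\tilde a^i_{(k)},(s^nf)_{(l)}]=(s^{n+\lambda_i}\partial_if)_{(k+l)},
 \qquad
 [\tilde\psi^i_{(k)},\tilde\phi^j_{(l)}]=\delta_{ij}\delta_{k+l,-1}.
\]
For $k\ge0$, therefore, $\tilde a^i_{(k)}$ preserves $\mc C$, while
$\tilde b^i_{(k)},\tilde\psi^i_{(k)},\tilde\phi^i_{(k)}$ kill it. Call
the latter operators $\eta$. They are dual, in the sense of Lemma
\ref{fock}, to the operators
$\tilde a^i_{(k)},\tilde\phi^i_{(k)},\tilde\psi^i_{(k)}$ with $k<0$,
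which we call $\xi$. Commuting modes to the right, we see that
$\C[\xi]\mc C$ is stable under all modes of the generators. It
contains the vacuum, so it equals $\mc R$. The operators $\eta$
commute with $s$ and kill $u$, so they kill $s^{-1}u$. Lemma
\ref{fock} now gives $s^{-1}u\in\mc C$.

Let $\epsilon:\mc C\to\OO_Z[s^{\pm1/m}]$ be the map that discards the
terms of positive conformal weight in $\mc V$ and restricts the
remaining functions to $Z$. It is a ring homomorphism, and
$\epsilon D=\partial_s\epsilon$. A function $f\in\OO^n$ vanishes on
$Z$ unless $n\in\Z$, so $\epsilon(s^nf)\in\OO_Z[s]$ for $n>-1$. The
$D^k(s^nf)$ generate the ring $\mc C$, so
$\epsilon(\mc C)\subset\OO_Z[s]$. In particular
$s^{-1}u|_Z\in\OO_Z[s]$, that is, $u|_Z=0$.

Finally, $\OO^0\to\OO_Z$ is surjective by averaging.
\end{proof}

By \eqref{comm} and \eqref{ope}, the only nonzero brackets among the
twisted modes of the generators of $\mc V$ are
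\begin{equation}\label{ccr}
 [a^i_k,f_n]=(\partial_if)_{k+n},\qquad
 [\psi^i_k,\phi^j_n]=\delta_{ij}\delta_{k,-n}.
\end{equation}
Let $P$ be the free supercommutative algebra on the \emph{creation
operators}
\[
 a^i_n,\ \psi^i_n,\ b^i_n\quad(n<0),\qquad\phi^i_n\quad(n\le0),
\]
where $n\in\lambda_i+\Z$ for $a^i,\psi^i$ and $n\in-\lambda_i+\Z$ for
$b^i,\phi^i$. Modes with $n$ outside these classes are zero.

\begin{proposition}\label{pbw}
In special coordinates, the action map $P\otimes\OO_Z\to\MSVg$ is an
isomorphism.
\end{proposition}

\begin{proof}
Let $u\in\OO^0$ and $n\ge0$. By Proposition \ref{fiber}, whenever $n$
lies in the appropriate class, the modes $f_n,\phi^i_n,a^i_n,\psi^i_n$
send the class of $u$ to the classes of
\[
 (s^nf)_{(-1)}u=s^nfu,\qquad (s^n\phi^i)_{(-1)}u=s^n\phi^iu,
\]
\[
 (s^na^i)_{(0)}u=s^n\partial_iu,\qquad (s^n\psi^i)_{(0)}u=0 .
\]
For $n>0$ these all lie in $s\mc R$. So on $\OO_Z$ we have
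\begin{equation}\label{top}
 f_n=\phi^i_n=a^i_n=\psi^i_n=0\ \ (n>0),\qquad
 f_0=f|_Z,\qquad a^i_0=\partial_i,\ \ \psi^i_0=0\ \ (\lambda_i=0).
\end{equation}
The chain rule, with \eqref{comm} and \eqref{prod}, gives
$nf_n=\sum_{i,k}k\,b^i_k(\partial_if)_{n-k}$, where the factors
commute. By \eqref{top},
\begin{equation}\label{rec}
 f_nu=\sum_i\sum_{n\le k<0}\frac kn\,b^i_k\,(\partial_if)_{n-k}u
 \qquad(n<0,\ u\in\OO_Z).
\end{equation}
Induction on $-n$ shows that $f_n\OO_Z\subset P\OO_Z$. By \eqref{ccr}
and \eqref{top}, $P\OO_Z$ is then stable under all modes of
$f,a^i,\phi^i,\psi^i$. These modes generate $\MSVg$ from $1\in\OO_Z$
by Lemma \ref{gen}, so the map is onto. It is injective by Lemma
\ref{fock}, since the modes dual to the creation operators kill
$\OO_Z$.
\end{proof}

\subsection{Gradings and the fermionic shift}\label{gradings}

The derivations $d$ and $J_0$ preserve $\mc R$ and commute with $s$,
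so they act on $\MSVg$. By \eqref{loop}, the product
$\tilde\phi^i\tilde\psi^i$ is the constant term in $z$ of
\[
 (1+z/s)^{-\lambda_i}\big(z^{-1}+\phi^i\psi^i+O(z)\big),
\]
namely $\phi^i\psi^i-\lambda_is^{-1}$. Hence $\mc R$ contains
\begin{gather*}
 J-\iota s^{-1}=\sum_i\tilde\phi^i\tilde\psi^i,\qquad
 Q=\sum_i\tilde a^i\tilde\phi^i,\\
 s\sG=\sum_i\tilde\psi^i\,(sD\tilde b^i+\lambda_i\tilde b^i),\qquad
 sL=d(s\sG).
\end{gather*}
On $\mc R$, the fields of the first two elements have residues $J_0$
and $d$. On the quotient they induce $Y^g(J,z)-\iota z^{-1}$ and
$Y^g(Q,z)$. Therefore
\begin{equation}\label{shift}
 J^g_0=J_0+\iota,\qquad Q^g_0=d .
\end{equation}
In particular, both twisted modes are globally defined, and
$[d,A_n]=(dA)_n$. For $u\in\OO^0$, the terms of
$du=\sum_i(s^{\lambda_i}\partial_iu)\tilde\phi^i$ with $\lambda_i>0$
lie in $s\mc R$. Thus
\begin{equation}\label{dr}
 du=\sum_{\lambda_i=0}\phi^i_0\,\partial_iu\qquad(u\in\OO_Z).
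\end{equation}

The operator $L^g_0$ is induced by $(sL)_{(0)}$, so it kills the class
$1$ of the vacuum. By \eqref{comm}, $[L^g_0,A_n]=-nA_n$. It follows
that $L^g_0$ kills each $u=u_0\cdot1\in\OO_Z$, and grades
$P\otimes\OO_Z$ by giving weight $-n$ to a creation operator of index
$n$. The weights lie in $\frac1m\Z_{\ge0}$, and $P$ is
finite-dimensional in each weight.

\subsection{The associated graded sheaf}

For $r\in\frac1m\Z$, let $E_r$ be the subbundle of the vector bundle
$TX|_Z$ on which $g$ acts by $e^{2\pi\ii r}$. Write
$\Lambda_tE=\sum t^k\Lambda^kE$ and
$\on{Sym}_tE=\sum t^k\on{Sym}^kE$, and set
\begin{equation}\label{Vg}
 V_g=\bigotimes_{r\ge0}\Lambda_{yq^r}E_r^*\otimes
 \bigotimes_{r>0}\big(\Lambda_{y^{-1}q^r}E_{-r}\otimes
 \on{Sym}_{q^r}E_r^*\otimes\on{Sym}_{q^r}E_{-r}\big).
\end{equation}
On each component of $Z$, this is the bigraded bundle used in
\cite{BL2,FS}.

\begin{proposition}\label{gr}
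The sheaf $\MSVg$ has a canonical filtration $F$, finite in each
weight, with a $C(g)$--equivariant isomorphism $\gr_F\MSVg\cong V_g$.
The exponents of $q$ and $y$ record the eigenvalues of $L^g_0$ and
$J_0$.
\end{proposition}

\begin{proof}
Give the creation operators $a^i_n,\psi^i_n$ degree $2$, and
$b^i_n,\phi^i_n$ degree $-1$. Let $F^l$ be the part of $P\otimes\OO_Z$
of degree at most $l$. We say that an operator has \emph{order} $e$ if
it maps each $F^l$ to $F^{l+e}$. Its \emph{symbol} is then the induced
map of degree $e$ on $\gr_F=P\otimes\OO_Z$. We claim that for every
function $f$ and vector field $v$ the following table holds:
\[
\begin{array}{c|c|c|c}
 \text{operator}&\text{range}&\text{order}&\text{symbol}\\ \hline
 f_n&n<0&-1&\sum_i(\partial_if)|_Z\,b^i_n\\
 (df)_n&n\le0&-1&\sum_i(\partial_if)|_Z\,\phi^i_n\\
 (\psi_v)_n&n<0&2&\sum_iv^i|_Z\,\psi^i_n\\
 (d\psi_v)_n&n<0&2&\sum_iv^i|_Z\,a^i_n
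\end{array}
\]

Let $u\in\OO_Z$. For $n<0$, induction in \eqref{rec} gives
$f_nu\equiv\sum_ib^i_n(\partial_if)|_Z\,u$ modulo $F^{-2}$. With
\eqref{top}, this shows that $f_nu\in F^0$ for every $n$. When $f_n$
is moved past a monomial $\pi\in P$ of degree $l$, each commutator
deletes a factor $a^i_k$. So $f_n\pi u\equiv\pi f_nu$ modulo
$F^{l-2}$. This proves the first row. It also shows that $f_n$ has
order $-1$ for all $n\ne0$, and that $f_0$ has order $0$ and symbol
$f|_Z$.

Every $\phi^i_k$ has order $-1$ and every $\psi^i_k$ has order $2$,
since those that are not creation operators act on $P$ as derivatives
with respect to $\psi^i_{-k}$ and $\phi^i_{-k}$, respectively. The
next two rows follow, because only the terms with $k=n$ contribute to
the symbols of
\[
 (df)_n=\sum_{i,k}(\partial_if)_{n-k}\phi^i_k,\qquad
 (\psi_v)_n=\sum_{i,k}v^i_{n-k}\psi^i_k .
\]
Finally, by \eqref{dr}, $d$ has order $0$, and its symbol is the
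$\OO_Z$--linear odd derivation
$b^i_n\mapsto\phi^i_n\mapsto0$, $\psi^i_n\mapsto a^i_n\mapsto0$. The
last row follows from $(d\psi_v)_n=[d,(\psi_v)_n]$.

The creation operators of any other special coordinate system appear
in the table, with $f$ a new coordinate and $v$ a new coordinate
vector field. By the column of orders, the filtration they define is
contained in $F$; by symmetry, it equals $F$. By the column of
symbols, $b^i_{-r}$ and $\phi^i_{-r}$ transform in $\gr_F$ as the
frame $db^i$ of $E_r^*$, while $a^i_{-r}$ and $\psi^i_{-r}$ transform
as the frame $\partial_i$ of $E_{-r}$. So the identification
$\gr_F\MSVg\cong V_g$ is independent of the coordinates. It is
equivariant because $C(g)$ carries special coordinates to special
coordinates.
\end{proof}

\subsection{Sheaves of twisted modules and their cohomology}

\begin{theorem}\label{module}
The sheaf $\MSVg$ is a sheaf of $g$--twisted $\MSV$--modules with
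support $X^g$. Its cohomology $H^*(X,\MSVg)$ is a $g$--twisted module
over $H^*(X,\MSV)$.
\end{theorem}

\begin{proof}
The sheaf $\MSV$ acts through its restriction $\mc V$. The axioms hold
on stalks by Proposition \ref{fiber} and Lemma \ref{gen}, and the
support is $Z$ by Lemma \ref{ground}.

Since $X$ is noetherian, sections and cohomology classes are finite
sums of components of definite weight. Weights are nonnegative. This
gives the truncation axiom, and it shows that on arguments of fixed
weights and $g$--eigenvalues each coefficient of \eqref{jacobi} is a
finite linear relation among composites of bilinear maps of sheaves.
Such a relation holds on sections. It also holds for the induced cup
products, by their associativity and graded commutativity, when the
cohomological degree is included in the parity as usual.
\end{proof}

\begin{theorem}\label{conj}
For $h\in G$ and $g'=hgh^{-1}$ there are canonical isomorphisms
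$\MSVg\cong h^*\MSVh$, compatible with products in $G$ and with the
action of $h$ on $\MSV$. They induce isomorphisms
\[
 H^*(X,\MSVg)\cong H^*(X,\MSVh),\qquad
 H^*(X,\MSVg)^{C(g)}\cong H^*(X,\MSVh)^{C(g')}
\]
of ordinary $H^*(X,\MSV)^G$--modules. The second is independent of the
choice of $h$.
\end{theorem}

\begin{proof}
The action of $h$ on $\MSV$ commutes with $d$ and carries the
generators in Definition \ref{def} for $g$ to those for $g'$. It
therefore identifies the two lattices and their special fibers,
intertwining $Y^g(A,z)$ with $Y^{g'}(hA,z)$. The field of a
$G$--invariant class $A$ has only integral modes and commutes with all
these maps, including the action of $C(g)$. Two choices of $h$ differ
by an element of $C(g)$.
\end{proof}

\subsection{Comparison with the Frenkel--Szczesny sheaf}

The following identification is not used in any of our proofs.

\begin{proposition}
The twisted module $\MSVg$ is canonically isomorphic to the one
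defined in \cite{FS}, compatibly with the action of $G$.
\end{proposition}

\begin{proof}
Let $\widehat\Omega_N$ be the chiral de Rham algebra of the formal
disk. The definition in \cite{FS} starts from its twisted Fock module
$\widehat\Omega^g_N=P\otimes\C[[b^i_0:\lambda_i=0]]$, on which an
invariant formal vector field $v$ acts by $\on{Res}_zY^g(d\psi_v,z)$.
This determines the action of the connected group of changes of
special formal coordinates. The sheaf consists of the horizontal
sections of the associated bundle on $Z$.

Sections \ref{local} and \ref{structure} apply unchanged to the formal
disk and give a lattice $\widehat R\subset\mc L\widehat\Omega_N$. They
identify $\widehat R/s\widehat R$ with $\widehat\Omega^g_N$, since
\eqref{ccr}--\eqref{rec} hold in both modules and determine the
generating fields. For invariant $v$ we have $d\psi_v\in\widehat R$,
so the residue above is induced by $(d\psi_v)_{(0)}$, the natural
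action of $v$ on $\widehat\Omega_N$. The group action of \cite{FS} is
therefore induced by the natural action on $\widehat R$.

Taylor expansion at $x\in Z$ sends $\mc R_x$ into $\widehat R$. By the
last paragraph, it maps the stalk of $\mc R/s\mc R$ to the fiber of
the associated bundle independently of the formal coordinates. These
maps commute with the vertex operators and with $G$. In a special
chart the connection is $\partial_i-a^i_0$, where $\lambda_i=0$ and
$a^i_0=1\otimes\partial/\partial b^i_0$. Its horizontal sections are
exactly the Taylor expansions of the sections of $P\otimes\OO_Z$, so
Proposition \ref{pbw} completes the proof.
\end{proof}

\section{BRST Cohomology and Orbifold Cohomology}

\subsection{The quasi-isomorphism}

By \eqref{shift}, $d$ is the BRST operator $Q^g_0$ of the twisted
sector.

\begin{theorem}\label{qis}
The weight zero subcomplex of $(\MSVg,d)$ is canonically and
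$C(g)$--equivariantly the de Rham complex of $X^g$, with $J^g_0$
acting on $p$--forms by $p+\iota$. The inclusion
\[
 (\Omega^\bullet_{X^g},d_{\on{dR}})\hookrightarrow(\MSVg,d)
\]
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
The only creation operators of weight zero are the $\phi^i_0$ with
$\lambda_i=0$. So the part with $L^g_0=0$ and $J_0=p$ lies in the
single filtration degree $-p$, and Proposition \ref{gr} identifies it
with $\Lambda^pE_0^*=\Omega^p_Z$. The differential is $d_{\on{dR}}$ by
\eqref{dr} and $[d,\phi^i_0]=0$, and the charge is given by
\eqref{shift}. Since $[d,\sG^g_0]=L^g_0$, the operator $\sG^g_0/k$ is
a contracting homotopy in each weight $k>0$.
\end{proof}

\subsection{The Chen--Ruan grading}

As a vector space, the orbifold cohomology of \cite{CR} is
\[
 H^*_{\on{orb}}([X/G],\C)=\bigoplus_{[g]}H^*(X^g/C(g),\C),
\]
and a class of ordinary degree $k$ on a component with fermionic shift
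$\iota$ has orbifold degree $k+2\iota$.

The hypercohomology of $(\MSVg,d)$ is computed by a double complex
graded by charge and by \v Cech degree. By \eqref{shift}, the ground
state $1\in\OO_Z$ has charge $J^g_0=\iota$. As usual for orbifold
Hodge numbers, we shift the \v Cech degree by this same amount, so
that the ground state has bidegree $(\iota,\iota)$, and we grade
hypercohomology by total degree. This makes explicit a convention that
is implicit in \cite{FS}: the operator $J^g_0$ by itself supplies one
of the two copies of $\iota$.

\begin{theorem}\label{cr}
There is a canonical isomorphism of graded vector spaces
\[
 \bigoplus_{[g]}\mathbb H^*(X,\MSVg)^{C(g)}\cong
 H^*_{\on{orb}}([X/G],\C).
\]
\end{theorem}

\begin{proof}
The algebraic de Rham complex of a smooth complex variety computes its
singular cohomology \cite{Gr}. So Theorem \ref{qis} gives
$\mathbb H^*(X,\MSVg)\cong H^*(X^g,\C)$, whose $C(g)$--invariant part
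is $H^*(X^g/C(g),\C)$. A \v Cech $j$--cochain of $p$--forms has total
degree $(p+\iota)+(j+\iota)$, as required.
\end{proof}

The homotopy $\sG^g_0$ is globally defined, so the cohomology of $d$
on $\mathscr H$ also comes from weight zero. If $X$ is compact
K\"ahler, the Hodge decomposition therefore gives
$H^*(\mathscr H,d)\cong H^*_{\on{orb}}([X/G],\C)$ as well.

\section{The Orbifold Elliptic Genus}

Assume that $X$ is complete. In terms of \eqref{Vg}, the orbifold
elliptic genus of \cite{BL2} is
\[
 Ell_{\on{orb}}(X,G;y,q)=y^{-N/2}\sum_{[g]}\frac1{|C(g)|}
 \sum_{h\in C(g)}\sum_j(-1)^j\on{Tr}\big(h,H^j(X^g,y^\iota V_g)\big),
\]
where the factor $y^\iota$ is taken on each component of $X^g$
separately.

\begin{theorem}\label{ell}
Each weight space of $\mathscr H$ is finite-dimensional, and
\[
 Ell_{\on{orb}}(X,G;y,q)=y^{-N/2}\sum_{[g]}\sum_j(-1)^j
 \on{Tr}\big(y^{J^g_0}q^{L^g_0},H^j(X,\MSVg)^{C(g)}\big).
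\]
\end{theorem}

\begin{proof}
Fix $g$ and consider the summand of $\MSVg$ on which $L^g_0=k$ and
$J^g_0=l$. By Proposition \ref{gr} and \eqref{shift}, it has a finite
$C(g)$--stable filtration whose associated graded sheaf is the
coefficient of $q^ky^l$ in $y^\iota V_g$. That coefficient is a vector
bundle on $X^g$, and for fixed $k$ it vanishes for all but finitely
many $l$. This gives finite-dimensionality. Taking $C(g)$--invariants
is exact, so
\[
 \sum_j(-1)^j\dim H^j(X^g,\,\cdot\,)^{C(g)}
\]
is additive in equivariant short exact sequences. It therefore takes
the same value on the summand and on the bundle. Finally, the
dimension of the invariants in a representation of $C(g)$ is the
average of the traces of its elements. Multiply by $q^ky^l$ and sum.
\end{proof}

The same argument applies to the even and odd parts of $\MSVg$
separately. So the theorem also holds in the convention where $y$ is
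replaced by $-y$ in \eqref{Vg} and the trace includes the sign
$(-1)^{J_0}$.

\end{document}
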